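# Hecke algebras with unequal parameters and involutions in Coxeter groups

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** Let $W$ be a Coxeter group with a finite set $S$ of simple reflections, length function $l$ and Bruhat order $\le$. Let $m_{s,t}$ be the order of $st$. Fix an automorphism $w\mapsto w^*$ of $W$ with square $1$ which preserves $S$, and let $\mathbf I=\{w\in W;\ w^*=w^{-1}\}$. Let $L:W\to\mathbf N$ be a weight function, that is, $L(ww')=L(w)+L(w')$ whenever $l(ww')=l(w)+l(w')$. We assume that $L(s)=L(s^*)>0$ for $s\in S$.

Let $u$ be an indeterminate and $u_s=u^{L(s)}$. Over any commutative ring containing $\mathbf Z[u,u^{-1}]$ we have the Hecke algebra $\mathfrak H$, with its standard basis $(T_w)_{w\in W}$ and with $(T_s+1)(T_s-u_s^2)=0$.

For $L=l$ and $W$ a Weyl group, Lusztig and Vogan [LV1] constructed an $\mathfrak H$-module with a basis indexed by $\mathbf I$, together with a bar operator and a canonical basis. Lusztig [L2] extended this to all Coxeter groups. The module was categorified in [LV2], and its variants with constant structure constants were classified by Marberg [M]. All of this concerns equal parameters. The modules of [LV3] allow certain unequal parameters, but their bases are indexed by local systems on orbits of a symmetric subgroup.

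In this paper we determine all triples $(W,*,L)$ for which a module of the shape considered in [LV1] exists. In every such case we construct one, with a bar operator and a canonical basis. The original formulas fail for unequal parameters already in type $B_2$, and must be corrected by roots of unity which depend on the involution. In type $F_4$ no correction is possible.

Let $\mu$ be the group of complex roots of unity whose order is a power of $2$. Let $\mathcal O=\mathbf Z[\mu]$ and $\mathcal A=\mathcal O[u,u^{-1}]$. A function $\xi:S\to\mu$ is called *admissible* if it satisfies the following conditions.

(A1) We have $\xi_s=1$ if $s^*\ne s$. We also have $\xi_s=1$ if, for some $t\in S-\{s\}$, $m_{s,t}$ is odd and $s,t,t^*$ generate a finite group.

(A2) If $s,t$ are fixed by $*$ and $m_{s,t}\in\{6,10,14,\dots\}$, then $\xi_s\xi_t=\pm1$.

(A3) If $s,t$ are fixed by $*$ and $m=m_{s,t}\in\{4,8,12,\dots\}$, then either $(\xi_s\xi_t)^{m/2}=-1$, or $\xi_s\xi_t=1$ and $L(s)=L(t)$.

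Given an admissible $\xi$, we define in 1.3 an element $\xi_{s,w}\in\mu$ for each $s\in S$, $w\in\mathbf I$ with $sw=ws^*>w$. We set $x_{s,w}=\xi_{s,w}u_s$. If $\xi=1$, then all $\xi_{s,w}$ are $1$.

Let $M$ be the free $\mathcal A$-module with basis $(a_w)_{w\in\mathbf I}$. Let $\bar{\ }$ be the ring involution of $\mathfrak H$ (over $\mathcal A$) which is complex conjugation on $\mathcal O$ and sends $u,T_s$ to $u^{-1},T_s^{-1}$.

**Theorem 0.2.** *Let $\xi$ be admissible.*

*(a) There is an $\mathfrak H$-module structure on $M$ in which, for $s\in S$ and $w\in\mathbf I$,*

*(i) $(T_s+1)a_w=(x_{s,w}+1)(a_w+a_{sw})$ if $sw=ws^*>w$;*

*(ii) $(T_s+1)a_w=(u_s^2-x_{s,sw})(a_w+a_{sw})$ if $sw=ws^*<w$;*

*(iii) $(T_s+1)a_w=a_w+a_{sws^*}$ if $sw\ne ws^*>w$;*

*(iv) $(T_s+1)a_w=u_s^2(a_w+a_{sws^*})$ if $sw\ne ws^*<w$.*

*(b) There is a unique additive map $\bar{\ }:M\to M$ such that $\overline{a_1}=a_1$ and $\overline{hm}=\bar h\,\bar m$ for $h\in\mathfrak H$, $m\in M$. Its square is $1$. For $w\in\mathbf I$ there is $c_w\in\mu$ such that*
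$$u^{L(w)}\overline{a_w}\in c_wa_w+\sum_{y\in\mathbf I;\,y<w}\mathcal O[u]\,a_y .$$

The proofs are in §2 and §3. We say that $(s,w)$ has type (i), (ii), (iii) or (iv) according to the formula which applies. We write $s\bullet w=sw$ in types (i), (ii) and $s\bullet w=sws^*$ in types (iii), (iv).

Let $v^2=u$, $\underline{\mathcal A}=\mathcal O[v,v^{-1}]$ and $\underline M=\underline{\mathcal A}\otimes_{\mathcal A}M$. Extend $\bar{\ }$ by $\bar v=v^{-1}$. Choose $d_w\in\mu$ with $d_w^2=c_w$, taking $d_w=1$ if $c_w=1$, and set $a'_w=d_wv^{-L(w)}a_w$. Let $\Lambda\subset\mathcal O$ be the $\mathbf Z$-span of the $z\in\mu$ with $0<\arg z\le\pi/2$.

**Theorem 0.3.** *Let $\xi$ be admissible.*

*(a) For each $w\in\mathbf I$ there is exactly one element*
$$A_w=a'_w+\sum_{y\in\mathbf I;\,y<w}\pi_{y,w}a'_y,\qquad \pi_{y,w}\in\Lambda+v^{-1}\mathcal O[v^{-1}],$$
*such that $\overline{A_w}=A_w$. These elements form an $\underline{\mathcal A}$-basis of $\underline M$. Moreover $P^\sigma_{y,w}:=v^{L(w)-L(y)}\pi_{y,w}$ lies in $\mathcal O[u]$.*

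*(b) If $\xi=1$, then $P^\sigma_{y,w}$ lies in $\mathbf Z[u]$ and has degree at most $(L(w)-L(y)-1)/2$. It is congruent modulo $2$ to the Kazhdan–Lusztig polynomial $P_{y,w}$ of $(W,L)$.*

The proof is in §4. Unlike in [LV1], $\pi_{y,w}$ may have a constant term in (a); by 4.4 this cannot be avoided in general. For $L=l$ and $\xi=1$ we recover [LV1, 0.2, 0.3] and their extension in [L2].

Let $F$ be a field containing $\mathbf Q(u)$. An *involution module* over $F$ is an $\mathfrak H$-module with an $F$-basis $(a_w)_{w\in\mathbf I}$ which has the following two properties.

- For all $s,w$, the plane $Fa_w+Fa_{s\bullet w}$ is stable under $T_s$, and both off-diagonal entries of $T_s$ on it are nonzero.
- If $(s,w)$ has type (iii), then $T_sa_w\in Fa_{s\bullet w}$.

The entries are otherwise arbitrary and may depend on $s$ and $w$.

**Theorem 0.4.** *(a) An involution module exists over some field containing $\mathbf Q(u)$ if and only if an admissible function exists.*

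*(b) The formulas 0.2(i)–(iv) with all $x_{s,w}=u_s$ define an $\mathfrak H$-module if and only if $L(s)=L(t)$ whenever $s,t$ are fixed by $*$ and $m_{s,t}\in\{4,8,12,\dots\}$.*

The proof is in §5.

**0.5.** Assume that $W$ is irreducible, finite or affine. We show:

(a) *Theorems 0.2 and 0.3 apply to $(W,*,L)$ for a suitable $\xi$, except when $W$ has type $F_4$ or $\tilde F_4$ and $L$ is not constant on $S$. In those cases there is no involution module.*

The function $\xi=1$ is admissible unless $L$ is nonconstant and the type is $B_n$ $(n\ge3)$, $\tilde B_n$, $\tilde C_n$, $I_2(m)$ with $4\mid m$, $F_4$ or $\tilde F_4$.

In the first three types, take $\xi_s=i=\sqrt{-1}$ at each $*$-fixed end vertex which lies on an edge labelled $4$, and $\xi_s=1$ elsewhere. In the remaining types $*$ is trivial. For $I_2(m)$ take the values $1,z$ with $z\in\mu$, $z^{m/2}=-1$. For $F_4$ and $\tilde F_4$, (A1) forces $\xi=1$, which contradicts (A3).

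In §6 we make the module explicit in type $B_n$, and show that for every $L$ it contains each simple $\mathfrak H$-module exactly once. For equal parameters, other modules with this property are constructed in [MZ], [Z].

**0.6.** Three ideas are taken from [L2]: the reduction to dihedral groups by double cosets, the formula for the bar operator, and the comparison with Kazhdan–Lusztig polynomials modulo $2$. The element $X$ in 5.2 is modelled on the one in [L3, 3.4]. The filtration in §6 is adapted from [LV1, 6.3].

For $J\subset S$ we write $W_J$ for the subgroup generated by $J$, $\mathfrak H_J$ for its Hecke algebra, and $w_J$ for its longest element when it is finite.

## Contents

1. The numbers $\xi_{s,w}$.
2. Proof of Theorem 0.2(a).
3. Proof of Theorem 0.2(b).
4. Proof of Theorem 0.3.
5. Proof of Theorem 0.4.
6. The module $M$ in type $B_n$.

## 1. The numbers $\xi_{s,w}$

**1.1.** Let $V$ be the geometric representation of $W$, with its invariant form, simple roots $\alpha_s$ and root system $\Phi$. Let $s_\alpha$ be the reflection in $\alpha\in\Phi$, and let $\Phi_J$ be the set of roots in the span of the $\alpha_s$ $(s\in J)$.

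Let $\tilde W=W\rtimes\{1,\sigma\}$, where $\sigma$ has order $2$, $\sigma w\sigma=w^*$ and $\sigma\alpha_s=\alpha_{s^*}$. The map $w\mapsto\theta_w=w\sigma$ identifies $\mathbf I$ with the set of involutions in $W\sigma$. The pair $(s,w)$ has type (i) exactly when $\theta_w\alpha_s=\alpha_s$.

A *cell* is a coset $gW_J$ with $W_J$ finite. The group $\tilde W$ permutes the cells. If $gW_J$ is stable under an element of $W\sigma$, then $J^*=J$. It is stable under $s_\alpha$ exactly when $g^{-1}\alpha\in\Phi_J$. We need three known facts.

(a) *A finite subgroup $\Gamma$ of $\tilde W$ stabilizes some cell. Any two $\Gamma$-stable cells are joined by a sequence of $\Gamma$-stable cells in which consecutive terms are comparable under inclusion.*

Indeed, these are the cells of the Davis complex, which is CAT(0) [Da, 12.3.3] and on which $\tilde W$ acts by isometries. The fixed set of $\Gamma$ is therefore nonempty and convex [BH, II.2.8].

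(b) *Let $m_{s,t}$ be finite, even and at least $4$. If $g\in W$ takes $\alpha_s,\alpha_t$ to simple roots, then it fixes both.*

By [De, 5.5], an element which takes one set of simple roots to another is a product of elementary moves. A move starting from $K=\{s,t\}$ adjoins some $r\in S-K$ whose component in $K\cup\{r\}$ has finite type. Either $r$ commutes with $K$ and the move is $r$, or $K\cup\{r\}$ has type $B_3$ and the move is $w_{K\cup\{r\}}w_K$. Both fix $\alpha_s$ and $\alpha_t$.

(c) *Let $U\subset V$ be spanned by roots whose reflections stabilize a cell $gW_J$. After changing $g$ within the cell, we have $\Phi\cap U=g\Phi_{J'}$ with $J'\subset J$, $|J'|=\dim U$. We may arrange that $\{g\alpha_r;\ r\in J'\}$ is any prescribed simple system of $\Phi\cap U$.*

This is the usual description of parabolic subsystems of the finite root system $g\Phi_J$.

**1.2.** Fix an admissible $\xi$. By (A1) we have $\xi_{s^*}=\xi_s$. Let $\theta\in W\sigma$ be an involution and let $\alpha$ be a root with $\theta\alpha=\alpha$. Choose a cell $gW_J$ stable under $\theta$ and $s_\alpha$. Then $g^{-1}\alpha\in W_J\alpha_r$ for some $r\in J$. We set $\xi^0(\theta,\alpha)=\xi_r$.

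Two different elements of $J$ which are conjugate in $W_J$ are joined in $J$ by a path of edges with odd labels. Since $J^*=J$, (A1) shows that $\xi$ equals $1$ on both. Thus $\xi^0(\theta,\alpha)$ does not depend on $r$, nor on the choice of $g$ in the cell. It is unchanged if the cell is enlarged. By 1.1(a) it does not depend on the cell.

The function $\xi^0$ is invariant under $\tilde W$ and under $\alpha\mapsto-\alpha$. If $\gamma$ is a root orthogonal to $\alpha$ with $\theta\gamma=\gamma$, then
$$\xi^0(s_\gamma\theta,\alpha)=\xi^0(\theta,\alpha),$$
since both sides can be computed in a cell stable under $\theta,s_\alpha,s_\gamma$.

**1.3.** A pair $K=\{s,t\}$ with $m=m_{s,t}\in\{4,8,\dots\}$ is said to be of the *first kind* if $(\xi_s\xi_t)^{m/2}=-1$, and of the *second kind* otherwise.

Let $\alpha,\beta$ be orthogonal roots. By 1.1(a),(c), the roots in their span form a set $g\Phi_K$, where $K=\{s,t\}$ and $m_{s,t}<\infty$. If $4\mid m_{s,t}$, we call $\beta$ a *partner* of $\alpha$. In this case $K$ is unique by 1.1(b), and we give $\beta$ the kind of $K$. These notions are invariant under $\tilde W$.

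For $(\theta,\alpha)$ as in 1.2 and $j=1,2$, let $n_j(\theta,\alpha)$ be the number of positive partners $\beta$ of $\alpha$ of the $j$-th kind with $\theta\beta=-\beta$. This is finite, since $\theta$ makes only finitely many positive roots negative. Consider the commuting involutions $\iota_1(z)=-z^{-1}$ and $\iota_2(z)=z^{-1}$ of $\mu$. We define
$$\xi(\theta,\alpha)=\iota_1^{n_1(\theta,\alpha)}\iota_2^{n_2(\theta,\alpha)}\big(\xi^0(\theta,\alpha)\big),\qquad \xi_{s,w}=\xi(\theta_w,\alpha_s).$$
If $\xi=1$, there are no partners of the first kind, so all $\xi_{s,w}$ are $1$. From the definitions we have

(a) *$\xi(h\theta h^{-1},\pm h\alpha)=\xi(\theta,\alpha)$ for $h\in\tilde W$. In particular $\xi_{s^*,w^*}=\xi_{s,w}$.*

We show:

(b) *Let $\gamma$ be a root orthogonal to $\alpha$ with $\theta\gamma=\gamma$. If $\gamma$ is a partner of $\alpha$ of the $j$-th kind, then $\xi(s_\gamma\theta,\alpha)=\iota_j(\xi(\theta,\alpha))$. If $\gamma$ is not a partner of $\alpha$, then $\xi(s_\gamma\theta,\alpha)=\xi(\theta,\alpha)$.*

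Let $P$ be the set of partners of $\alpha$ of the $j$-th kind. It is stable under $-1$ and under the stabilizer $Z$ of $\alpha$ in $\tilde W$. For $z\in Z$ let $n(z)$ be the number of positive $\beta\in P$ with $z\beta<0$. Then $z\mapsto(-1)^{n(z)}$ is a character of $Z$.

If $z^2=1$, then $\beta\mapsto-z\beta$ is an involution of the set counted by $n(z)$. Hence $n(z)$ has the parity of the number of positive $\beta\in P$ with $z\beta=-\beta$. Applying this to $\theta$, $s_\gamma$ and $s_\gamma\theta$, we find that $n_j(s_\gamma\theta,\alpha)-n_j(\theta,\alpha)$ is odd exactly when $\gamma\in P$. Together with 1.2, this proves (b).

**Lemma 1.4.** *Let $K=\{s,t\}$, with $3\le m=m_{s,t}<\infty$, and let $\theta\in W\sigma$ be an involution which normalizes $W_K$.*

*(a) If $m$ is odd, $\alpha\in\Phi_K$ and $\theta\alpha=\alpha$, then $\xi(\theta,\alpha)=\pm1$.*

*(b) Assume that $m$ is even and that $\theta$ fixes $\alpha_s,\alpha_t$. Let $e=\xi(\theta,\alpha_s)\xi(\theta,\alpha_t)$. If $4\nmid m$, then $e=\pm1$. If $K$ is of the first kind, then $e^{m/2}=-1$. If $K$ is of the second kind, then $e=1$ and $L(s)=L(t)$.*

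Choose a cell $gW_J$ stable under $\theta$ and $W_K$. By 1.1(c) we may assume that $g^{-1}\alpha_s$, $g^{-1}\alpha_t$ are simple roots of $\Phi_J$. If $m$ is odd, (A1) gives $\xi^0(\theta,\alpha)=1$. Since $\iota_1,\iota_2$ preserve $\{\pm1\}$, (a) follows.

We prove (b). Write $\theta=b\sigma$. Then $b\alpha_{s^*}=\alpha_s$ and $b\alpha_{t^*}=\alpha_t$, so $s^*=s$ and $t^*=t$ by 1.1(b). By 1.1(b) again, $g$ fixes $\alpha_s$ and $\alpha_t$. Hence $\xi^0(\theta,\alpha_r)=\xi_r$ for $r\in K$. If neither $\alpha_s$ nor $\alpha_t$ has a partner $\beta$ with $\theta\beta=-\beta$, the result is (A2), (A3).

Suppose that $\beta$ is such a partner. It is orthogonal to $\alpha_s$ and $\alpha_t$, so we may take our cell to be stable under $s_\beta$ as well. By 1.1(c), the roots in the span of $\alpha_s,\alpha_t,\beta$ form a finite system of rank $3$, conjugate to $\Phi_{J'}$ with $J'\subset J$.

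This system contains two different planes whose labels are even and at least $4$. Hence it has type $B_3$, we have $m=4$, and the two planes are conjugate. In particular, every such $\beta$ has the same kind as $K$. By 1.1(b) we have $K\subset J'$. So one of $s,t$, say $s$, lies on an edge of $J$ labelled $3$, and $\xi_s=1$ by (A1).

If $K$ is of the first kind, then $\xi_t=\pm i$. Since $\iota_1,\iota_2$ preserve both $\{\pm1\}$ and $\{\pm i\}$, we get $e^2=-1$. If $K$ is of the second kind, then $\xi_t=1$ and $L(s)=L(t)$ by (A3). Also $n_1(\theta,\alpha_r)=0$ for $r\in K$, so $e=1$. The lemma is proved.

## 2. Proof of Theorem 0.2(a)

**2.1.** We may extend scalars to an algebraically closed field $F\supset\mathcal A$. On the span of $a_w,a_{s\bullet w}$, the operator $T_s+1$ has rank $1$ and trace $u_s^2+1$. So the quadratic relations hold. It remains to check the braid relation for $K=\{s,t\}$, where $m=m_{s,t}<\infty$. Set
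$$H_r=u_r^{-1}T_r,\qquad \delta_r=u_r-u_r^{-1},\qquad G=H_sH_t,\qquad G'=H_tH_s .$$
Then $H_r-H_r^{-1}=\delta_r$.

The algebra $\mathfrak H_K$ is semisimple, and its simple modules are as follows [GP, 8.3.1]. There are four of dimension $1$ if $m$ is even, and two if $m$ is odd. The others are the two-dimensional modules $E_\omega=E_{\omega^{-1}}$, where $\omega^m=1$, $\omega\ne\pm1$. On $E_\omega$, both $G$ and $G'$ have eigenvalues $\omega,\omega^{-1}$, and $H_r$ has eigenvalues $u_r,-u_r^{-1}$.

By [L2, Theorem 0.1], the formulas 0.2(i)–(iv) define a module when $L=l$ and all $x_{s,w}=u$. Substituting $\pm u_s$ for $u$, we obtain:

(a) *For the group $W_K$, with either diagram involution, the formulas define an $\mathfrak H_K$-module if $u_s=u_t$ and all parameters $x$ are equal to $u_s$, or all are equal to $-u_s$.*

**2.2.** Let $\Omega$ be a $(W_K,W_{K^*})$-double coset which meets $\mathbf I$. The span of the $a_w$ $(w\in\Omega\cap\mathbf I)$ is stable under $T_s,T_t$.

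We recall the description of $\Omega\cap\mathbf I$ in [L2, 1.1, 1.2]. The shortest element $b$ of $\Omega$ lies in $\mathbf I$. Let $J=K\cap bK^*b^{-1}$. Conjugation by $\theta_b$ defines a diagram involution $\tau$ of $W_J$. Each $w\in\Omega\cap\mathbf I$ can be written uniquely as $gzbg^{*-1}$, where $g\in W_K$ is shortest in $gW_J$, $z\in W_J$ and $\tau(z)=z^{-1}$. We have
$$l(w)=2l(g)+l(z)+l(b),\qquad\theta_w=g\theta_{zb}g^{-1}.$$

Let $N$ be the span of the $a_{zb}$, and let $r\in K$. There are two possibilities.

- The element $rg$ is shortest in its coset. Then $r\bullet w$ corresponds to $(rg,z)$, and $(r,w)$ has type (iii) or (iv) according as $rg>g$ or $rg<g$.
- We have $rg=gr'$ with $r'\in J$. Then $r\bullet w=g(r'\bullet zb)g^{*-1}$, the pairs $(r,w)$ and $(r',zb)$ have the same type, and $u_r=u_{r'}$. In types (i), (ii) their parameters $x$ agree, by 1.3(a).

These are the rules for the action of $T_r$ on $\mathfrak H_K\otimes_{\mathfrak H_J}N$ in the basis $T_g\otimes a_{zb}$. It is therefore enough to show that $N$ is an $\mathfrak H_J$-module. This is clear if $|J|\le1$.

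Assume from now on that $J=K$. Then $\theta_b$ permutes $\alpha_s,\alpha_t$, and $N$ is given by the formulas 0.2(i)–(iv) for $(W_K,\tau)$, with parameters $x_{r,zb}$. If $m$ is odd or $\tau\ne1$, then $L(s)=L(t)$.

If $m$ is even and $\tau\ne1$, there are no pairs of type (i), and 2.1(a) applies.

If $m$ is odd, there are two pairs of type (i). They are $(r,b)$ if $\tau=1$, and $(r,rw_Kb)$ if $\tau\ne1$, with $r\in K$. Conjugation by $w_K$ interchanges them. By 1.3(a) and 1.4(a) they have the same parameter $\pm u_s$, so 2.1(a) applies again.

**2.3.** There remains the case where $\tau=1$ and $m=2k$. Here $\dim N=m+2$. Join each $w=zb$ to $r\bullet w$ by an edge labelled $r$ $(r\in K)$. We get a cycle made of two chains from $b$ to $w_Kb$, each with $k+1$ edges. Read upwards, the first and last edges of each chain have type (i), and the others have type (iii).

For $r\in K$ put $\eta_r=\xi_{r,b}$ and $\zeta_r=\xi_{r,rw_Kb}$. Let $e=\eta_s\eta_t$. The element $rw_K$ is the reflection in a root of $\Phi_K$ orthogonal to $\alpha_r$. By 1.3(b),
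$$\zeta_r=\begin{cases}\eta_r&\text{if $k$ is odd},\\ -\eta_r^{-1}&\text{if $K$ is of the first kind},\\ \eta_r^{-1}&\text{if $K$ is of the second kind}.\end{cases}$$

Let $\mathfrak H_\infty$ be the $F$-algebra generated by $H_s,H_t$, subject only to the quadratic relations. One moves up an edge of type (iii) by applying $T_r$, and up an edge of type (i) by applying $(T_r-x)/(x+1)$. Thus each chain expresses $a_{w_Kb}$ as an element of $\mathfrak H_\infty$ applied to $a_b$. Let $R$ be the difference of these two elements. We have

(a) $N\cong\mathfrak H_\infty/\mathfrak H_\infty R$.

Indeed, $a_b$ generates $N$ and $Ra_b=0$. The right hand side is spanned by the $m+2$ partial products attached to the vertices, because the quadratic relations show that their span is stable under $H_s,H_t$.

In particular, $N$ has $\mathfrak H_K/\mathfrak H_KR$ as a quotient. The multiplicity of a simple module $E$ in this quotient is $\dim\ker(R|E)$.

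**2.4.** Assume that $k=2j+1$. Up to a nonzero scalar, $R$ is
$$(H_t-\eta_t)G^j(H_s-\eta_s)-(H_s-\eta_s)G'^j(H_t-\eta_t)=(G'^{j+1}-eG'^j)-(G^{j+1}-eG^j).$$
This vanishes on the four one-dimensional modules.

If $j>0$, then $e=\pm1$ by 1.4(b). Put $[n]=(\omega^n-\omega^{-n})/(\omega-\omega^{-1})$. On $E_\omega$ we have $G^n=[n]G-[n-1]$, and the same holds for $G'$. So the expression above acts on $E_\omega$ as $([j+1]-e[j])(G'-G)$. Since
$$(\omega-\omega^{-1})([j+1]-e[j])=(\omega-e)(\omega^j+e\omega^{-j-1}),$$
it vanishes on the $j$ modules $E_\omega$ with $\omega^k=-e$.

Hence $\dim\mathfrak H_K/\mathfrak H_KR\ge4+4j=\dim N$, and $N$ is an $\mathfrak H_K$-module.

**2.5.** Assume that $k=2j$. Up to a nonzero scalar, $R=C_s/D_s-C_t/D_t$, where
$$C_s=(H_s-\zeta_s)H_tG^{j-1}(H_s-\eta_s)=G^jH_s-\eta_sG^j-\zeta_sG'^j+\eta_s\zeta_sH_s^{-1}G^j,$$
$$D_s=u_s^{-1}(\eta_su_s+1)(\zeta_su_s+1),$$
and $C_t,D_t$ are obtained by interchanging $s,t$.

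Suppose first that $K$ is of the second kind. By 1.4(b) we have $u_s=u_t$, $\zeta_s=\eta_t$ and $\zeta_t=\eta_s$. Then $D_s=D_t$, and $C_s-C_t$ does not depend on $\eta_s,\eta_t$. By 2.3(a), $N$ is isomorphic to the module in which all $\eta_r,\zeta_r$ are $1$. So 2.1(a) applies.

Suppose next that $K$ is of the first kind. Then $e^k=-1$ by 1.4(b), and $D_r=-(\delta_r-\eta_r+\eta_r^{-1})$. On a module where $G^j$ and $G'^j$ act by the same scalar $c$, we have $C_r=-cD_r$, hence $R=0$. This applies to the four one-dimensional modules and to the $j-1$ modules $E_\omega$ with $\omega^k=1$.

Thus $N$ maps onto the $\mathfrak H_K$-module $Q$ which is the sum of these four modules and of two copies of each of these $E_\omega$. We have $\dim Q=m$. Let $N_0$ be the kernel, which has dimension $2$.

The trace of $H_r$ is $(k+1)\delta_r$ on $N$ and $k\delta_r$ on $Q$. So $H_r$ has trace $\delta_r$, and hence determinant $-1$, on $N_0$. The trace of $G$ on $Q$ is $\delta_s\delta_t$.

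No two vertices of the cycle are joined by two edges. Therefore the trace of $G$ on $N$ is the sum, over the vertices, of the product of the diagonal entries of $H_s$ and $H_t$. Only $b$, $w_Kb$ and the two neighbours of $w_Kb$ contribute. The sum is
$$e+\zeta_s\delta_t+\zeta_t\delta_s+(\delta_s-\zeta_s)(\delta_t-\zeta_t)=e+e^{-1}+\delta_s\delta_t .$$
It follows that $G$, and its conjugate $G'$, have the distinct eigenvalues $e,e^{-1}$ on $N_0$. Thus $G^k=G'^k=-1$ on $N_0$, so $N_0$ is an $\mathfrak H_K$-module.

The identities $H_sG-G^{-1}H_s=\delta_sG+\delta_t=GH_s-H_sG^{-1}$ show that $G+G^{-1}$ is central in $\mathfrak H_\infty$. It acts on $N_0$ by $e+e^{-1}$, which is not one of its eigenvalues on $Q$. Hence $N\cong N_0\oplus Q$. This completes the proof of 0.2(a).

## 3. Proof of Theorem 0.2(b)

**3.1.** Define an additive map $B:M\to M$ by
$$B(fa_w)=(-1)^{l(w)}\bar f\,T_{w^*}^{-1}a_{w^*}\qquad(f\in\mathcal A).$$
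We show that $B(T_sa_w)=T_s^{-1}B(a_w)$ when $sw>w$.

In type (iii) this follows from $T_{s^*w^*s}=T_{s^*}T_{w^*}T_s$ and $a_{s^*w^*s}=T_{s^*}a_{w^*}$.

In type (i) let $x=x_{s,w}$. We have $\bar x=x^{-1}$ and $T_{s^*w^*}=T_{s^*}T_{w^*}=T_{w^*}T_s$. After multiplication by $(-1)^{l(w)}xT_{s^*}T_{w^*}$, the required equality becomes
$$T_{s^*}a_{w^*}-(x+1)a_{s^*w^*}=xa_{w^*}.$$
This holds because $x_{s^*,w^*}=x$, by 1.3(a).

The quadratic relation now gives $B(T_s^2a_w)=T_s^{-1}B(T_sa_w)$. Over the quotient field of $\mathcal A$, the vectors $a_w,T_sa_w$ with $sw>w$ span $M$. Hence $BT_s=T_s^{-1}B$, and $\bar m=B(m)$ is a map of the required kind. Over the same field $M$ is generated by $a_1$. This gives uniqueness and $B^2=1$.

**3.2.** Let $sw>w$ and put $b_w=u^{L(w)}\overline{a_w}$. From 3.1 we get
$$b_{sws^*}=u_s^2T_s^{-1}b_w\qquad\text{in type (iii)},$$
$$(x_{s,w}+1)\,b_{sw}=(\xi_{s,w}u_s^2T_s^{-1}-u_s)\,b_w\qquad\text{in type (i)}.$$

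The operator $u_s^2T_s^{-1}=T_s+1-u_s^2$ preserves $\sum_y\mathcal O[u]a_y$. We already know that $b_{sw}\in M$, and $x_{s,w}+1$ has constant term $1$. Moreover, if $y\in\mathbf I$ and $y<w$, then $s\bullet y<s\bullet w$, by the lifting property of the Bruhat order.

The last assertion of 0.2(b) now follows by induction on $l(w)$. We have $c_1=1$, $c_{sws^*}=c_w$ in type (iii), and $c_{sw}=\xi_{s,w}c_w$ in type (i).

## 4. Proof of Theorem 0.3

**4.1.** Let $\kappa:\mathcal O\to\mathbf F_2$ be the ring homomorphism which maps $\mu$ to $1$. Let $M_2$ be the corresponding reduction of $\underline M$. It is free over $\mathbf F_2[v,v^{-1}]$ and inherits the bar operator. We show:

(a) *For $w\in\mathbf I$, $M_2$ contains a bar invariant element of $a'_w+\sum_{y<w}v^{-1}\mathbf F_2[v^{-1}]a'_y$.*

Let $\mathcal H$ be the Hecke algebra over $\mathbf F_2[v,v^{-1}]$ with basis $(t_w)$ and relations $(t_s+1)(t_s-u_s)=0$. Let $\phi$ be its antiautomorphism $t_w\mapsto t_{w^{*-1}}$. The fixed space $\mathcal H^\phi$ is spanned by the $t_w$ $(w\in\mathbf I)$ and the elements $h+\phi(h)$. Define
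$$p:\mathcal H^\phi\to M_2,\qquad p\Big(\sum_{w\in W}f_wt_w\Big)=\sum_{w\in\mathbf I}f_wa_w .$$
It kills the elements $h+\phi(h)$. These are preserved by $h\mapsto t_sht_{s^*}$ and by the bar involution of $\mathcal H$.

For $w\in\mathbf I$, the product $t_st_wt_{s^*}$ is given in the four types by

(i) $u_st_w+(u_s-1)t_{sw}$;

(ii) $(u_s^2-u_s+1)t_w+(u_s^2-u_s)t_{sw}$;

(iii) $t_{sws^*}$;

(iv) $(u_s-1)^2t_w+u_s(u_s-1)(t_{sw}+t_{ws^*})+u_s^2t_{sws^*}$.

Hence $p(t_sht_{s^*})=T_sp(h)$ for all $h\in\mathcal H^\phi$. For $w\in\mathbf I$ it follows from 3.1 that
$$\overline{a_w}=T_{w^*}^{-1}p(t_{w^*})=p(t_{w^*}^{-1}t_{w^*}t_{w^{-1}}^{-1})=p(\overline{t_w})$$
in $M_2$. Thus $p$ commutes with the bar operators.

By [L1, 5.2], the corresponding Hecke algebra over $\mathbf Z[v,v^{-1}]$ has a unique bar invariant element $C_w=v^{-L(w)}\sum_{y\le w}P_{y,w}t_y$ with $P_{w,w}=1$ and $v^{L(y)-L(w)}P_{y,w}\in v^{-1}\mathbf Z[v^{-1}]$ for $y<w$. By uniqueness it is fixed by $\phi$ when $w\in\mathbf I$. The element $p(C_w)$ proves (a).

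**4.2.** The $z\in\mu$ with $-\pi/2<\arg z\le\pi/2$ form a $\mathbf Z$-basis of $\mathcal O$. This has two consequences.

First, $\mathcal O$ is the direct sum of $\Lambda$ and the real elements of $\mathcal O$. Therefore

(a) *$\underline{\mathcal A}$ is the direct sum of its bar invariant elements and $\Lambda+v^{-1}\mathcal O[v^{-1}]$.*

Second, the purely imaginary elements of $\mathcal O$ are spanned by $i$ and the elements $z-\bar z$. Such an element has the form $f-\bar f$ with $f\in\mathcal O$ exactly when it is killed by $\kappa$. Therefore

(b) *if $g\in\underline{\mathcal A}$ satisfies $\bar g=-g$ and $\kappa$ kills its constant term, then $g=f-\bar f$ for some $f\in\underline{\mathcal A}$.*

By 0.2(b) we have $\overline{a'_w}\in a'_w+\sum_{y<w}\underline{\mathcal A}a'_y$. Assume that $A_y$ has been constructed for all $y<w$. Write
$$\overline{a'_w}-a'_w=\sum_{y<w}g_yA_y .$$
Then $\bar g_y=-g_y$.

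Write the element of 4.1(a) as $a'_w+\sum_{y<w}\varphi_yA_y$ in $M_2$. Its bar invariance gives $\kappa(g_y)=\varphi_y-\bar\varphi_y$, which has constant term $0$. By (b) we have $g_y=f_y-\bar f_y$ for some $f_y\in\underline{\mathcal A}$. Hence $a'_w+\sum_{y<w}f_yA_y$ is bar invariant.

Using (a), we subtract from this element bar invariant multiples of the $A_y$, in order of decreasing length, and obtain $A_w$. For uniqueness, consider the difference of two solutions. Its coefficient at a maximal element of its support is bar invariant and lies in $\Lambda+v^{-1}\mathcal O[v^{-1}]$, so it is $0$ by (a). The $A_w$ form a basis by triangularity.

**4.3.** The $\mathcal O$-linear automorphism of $\underline M$ which fixes $M$ and sends $v$ to $-v$ commutes with the bar operator. By uniqueness it takes $A_w$ to $(-1)^{L(w)}A_w$. So $P^\sigma_{y,w}\in\mathcal O[u,u^{-1}]$, and its degree is at most $(L(w)-L(y))/2$. Put $P^\sigma_{w,w}=1$. The equation $\overline{A_w}=A_w$ reads
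$$\sum_yd_yP^\sigma_{y,w}a_y=\sum_yd_y^{-1}\Big(u^{L(w)-L(y)}\overline{P^\sigma_{y,w}}\Big)\Big(u^{L(y)}\overline{a_y}\Big).$$
By 0.2(b) the right hand side lies in $\sum_y\mathcal O[u]a_y$. This completes the proof of 0.3(a).

Let $\xi=1$. Then $M$ and its bar operator are defined over $\mathbf Z[u,u^{-1}]$, and all $d_w$ are $1$. The construction in 4.2 works with $\mathbf Z,0$ in place of $\mathcal O,\Lambda$. By uniqueness it gives the same $A_w$, so $\pi_{y,w}\in v^{-1}\mathbf Z[v^{-1}]$. The element in 4.1(a) is unique by the same argument as in 4.2. Hence $A_w$ reduces to $p(C_w)$. This proves 0.3(b).

**4.4.** Let $W$ have type $B_2$, with $*$ trivial, $L=l$, $\xi_s=i$ and $\xi_t=1$. Take $d_s=d_{tst}=z=\exp(\pi i/4)$. Then $A_s=zv^{-1}(a_s+a_1)$ and
$$A_{tst}=u^{-1}(T_t+1)A_s=a'_{tst}+v^{-2}a'_s+z(1+v^{-2})a'_t+z(v^{-1}+v^{-3})a'_1 .$$
Thus $\Lambda$ cannot be replaced by $0$ in 0.3(a).

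## 5. Proof of Theorem 0.4

**5.1.** The module of 0.2(a), taken over the quotient field of $\mathcal A$, is an involution module. Conversely, suppose that an involution module over $F$ is given. We may assume that $F$ is algebraically closed. We use the notation of 2.1 and set $H_w=u^{-L(w)}T_w$.

For $(s,w)$ of type (i), let $\eta_{s,w}$ be the coefficient of $a_w$ in $H_sa_w$. If $s^*=s$, write $\eta_s=\eta_{s,1}$. The off-diagonal entries of $H_s$ on $Fa_w+Fa_{sw}$ are nonzero. So its eigenvalues there are $u_s,-u_s^{-1}$, and $\eta_{s,w}$ is neither of them. Hence $1+\eta_{s,w}H_s$ is invertible in $\mathfrak H$.

If $J^*=J$, the $a_w$ with $w\in\mathbf I\cap W_J$ span an involution module for $W_J$.

**Lemma 5.2.** *Assume that $S=\{s,t\}$, that $*$ is trivial, and that $3\le m=m_{s,t}<\infty$. Let $e=\eta_s\eta_t$.*

*(a) If $m$ is odd, then $\eta_s=\eta_t=\pm1$.*

*(b) If $m$ is even, then $e^m=1$. If $4\mid m$, then either $e^{m/2}=-1$, or $e=1$ and $L(s)=L(t)$.*

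The module has dimension $n$, where $n=m+1$ if $m$ is odd and $n=m+2$ if $m$ is even. Its basis is arranged in a cycle as in 2.3.

For $h\in\mathfrak H$ let $f(h)$ be the coefficient of $a_1$ in $ha_1$. If $h$ is an alternating product of $H_s,H_t$, then $f(h)$ is a sum over walks on the cycle. A walk which leaves $1$ is forced upwards along edges of type (iii) until its distance from $1$ is $\lceil m/2\rceil$. If $m$ is even, its next step cannot go down. So it needs at least $m+1$ steps to return.

It follows that $f(H_w)$ is the product $\eta_w$ of the $\eta_r$ along any reduced expression of $w$. Let $X=\sum_w\eta_wH_w$. Then $f(h)$ is the coefficient of $H_1$ in $Xh$, and the coefficient of $H_1$ is a symmetrizing form on $\mathfrak H$. Hence the linear forms $h'\mapsto f(h'h)$ $(h\in\mathfrak H)$ span a space of dimension $\dim\mathfrak HX$. Each of them depends only on $ha_1$, so $\dim\mathfrak HX\le n$.

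We have $X=(1+\eta_sH_s)Y$, where
$$Y=1+\eta_tH_t+eH_tH_s+\eta_teH_tH_sH_t+\cdots\qquad(m\text{ terms}).$$
By 5.1 we obtain
$$\sum_E\dim E\cdot\dim\ker(Y|E)\ge2m-n>0,\tag{c}$$
where $E$ runs over the simple $\mathfrak H$-modules. If $e=0$, then $Y=1+\eta_tH_t$ is invertible, contrary to (c). So $e\ne0$.

Let $m=2k$. Then
$$Y=\big(1+eG'+\dots+(eG')^{k-1}\big)(1+\eta_tH_t).$$
On the regular representation, $G'$ is semisimple. Its eigenvalues are the $m$-th roots of unity other than $\pm1$, each twice, together with $(u_su_t)^{\pm1}$ and $-(u_s/u_t)^{\pm1}$. No multiplicity exceeds $2$.

The right hand side of (c) is $2(k-1)$. So for each $\lambda\ne1$ with $\lambda^k=1$, the number $\lambda/e$ must be an eigenvalue of multiplicity $2$. Thus $\lambda/e$ is an $m$-th root of unity other than $1$, and it can be $-1$ only if $L(s)=L(t)$.

In particular $e^m=1$. If $e^k=1$, then $e=1$, for otherwise we could take $\lambda=e$. If in addition $k$ is even, then $\lambda=-1$ gives $L(s)=L(t)$. This proves (b).

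Let $m$ be odd. The two reduced expressions of $w_S$ give $\eta_s=\eta_t$; call this number $\eta$. With $\Delta=H_{w_S}$ we have the telescoping identity
$$(1-\eta^2G')Y=(1+\eta H_t)(1-\eta^m\Delta).\tag{d}$$
On $E_\omega$ the eigenvalues of $\Delta$ are $1,-1$, since $\Delta^2=G^m=1$ and $\Delta H_s\Delta^{-1}=H_t\ne H_s$. On the one-dimensional modules $\Delta$ acts by $u_s^m$ and $-u_s^{-m}$.

If $\eta^{2m}\ne1$, then (d) shows that the left hand side of (c) is at most $1$. But $2m-n=m-1\ge2$. So $e^m=1$.

Now (d) shows that $\ker(Y|E)$ is $0$ if $\dim E=1$, and has dimension at most $1$ if $E=E_\omega$. By (c), $Y$ is singular on every $E_\omega$. Regarding (d) as an identity of polynomials in $\eta$, we find
$$\det(Y|E_\omega)=\det(1+\eta H_t|E_\omega)\cdot\frac{1-e^m}{(1-e\omega)(1-e\omega^{-1})}.$$
The fraction is a polynomial in $e$ which does not vanish at $e=\omega^{\pm1}$. Hence $e$ differs from all the $\omega$, so $e=1$. The lemma is proved.

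**Lemma 5.3.** *Assume that $S=\{t,s,t^*\}$ has type $A_3$, with $s=s^*$ in the middle. Then $\eta_s=\pm1$.*

Let $w=stt^*s$. Then $H_sH_ta_1$ is a nonzero multiple of $a_w$, and $H_sH_ta_s$ is a multiple of $a_{tw}$. The pairs $(t,w)$, $(t^*,w)$, $(t,t^*w)$ have type (i), and $t^*w=tw_S$.

Comparing the coefficients of $a_w$ in $H_tH_sH_ta_1=H_sH_tH_sa_1$ gives $\eta_{t,w}=\eta_s$. Comparing the coefficients of $a_{t^*w}$ in $H_tH_{t^*}a_w=H_{t^*}H_ta_w$ gives $\eta_{t,tw_S}=\eta_{t,w}$.

Let $K=\{s,t\}$. Since $\theta_{w_S}$ commutes with $W$, the vectors $a_{zw_S}$ $(z\in W_K,\ z^2=1)$ span an $\mathfrak H_K$-submodule. Twist it by the automorphism $H_r\mapsto\delta_r-H_r=-H_r^{-1}$ of $\mathfrak H_K$. With this basis, indexed by $z$, it becomes an involution module for $W_K$ with trivial $*$. Its parameters at $z=1$ are the $\eta_{r,rw_S}$. By 5.2(a) we get $\eta_{t,tw_S}=\pm1$. The lemma is proved.

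**5.4.** We return to a general $W$. Let $s=s^*$, and let $t$ be as in (A1). Either $t=t^*$, or $\{t,s,t^*\}$ has type $A_3$. By 5.2(a) or 5.3 we have $\eta_s=\pm1$.

Since $\mu$ is divisible, there is a homomorphism $\chi:F^\times\to\mu$ which restricts to an isomorphism on the roots of unity of $2$-power order. Set $\xi'_s=\chi(\eta_s)$ if $s=s^*$ and $\eta_s\ne0$, and $\xi'_s=1$ otherwise.

By 5.2(b), $\xi'$ satisfies (A2) and (A3). It satisfies (A1) with $\pm1$ in place of $1$. Replacing every value $-1$ by $1$ preserves (A2) and (A3), and gives an admissible function. This proves 0.4(a).

If the condition in 0.4(b) holds, then $\xi=1$ is admissible and 0.2(a) applies. Conversely, if the formulas with $x_{s,w}=u_s$ define a module, it is an involution module with all $\eta_s=1$. Then 5.2(b) gives the condition. This proves 0.4(b).

## 6. The module $M$ in type $B_n$

**6.1.** Let $W$ be the group of signed permutations of $1,\dots,n$, where $n\ge2$, and let $*$ be trivial. Let $s_0$ change the sign of $1$, and let $s_k=(k,k+1)$ for $1\le k<n$. For any $L$, the function with $\xi_{s_0}=i$ and $\xi_{s_k}=1$ is admissible.

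All partners are of the first kind. We have $\iota_1(i)=i$. In the usual coordinates, the only partners of the root $\epsilon_k-\epsilon_{k+1}$ are $\pm(\epsilon_k+\epsilon_{k+1})$. Hence for pairs of type (i),
$$x_{s_0,w}=iu_{s_0},\qquad x_{s_k,w}=\begin{cases}u_{s_k}&\text{if $w$ fixes $k$ and $k+1$},\\ -u_{s_k}&\text{if }w(k)=-(k+1).\end{cases}$$

**Proposition 6.2.** *Over $\mathbf C(u)$, the module $M$ of 6.1 contains every simple $\mathfrak H$-module exactly once.*

By Tits' deformation theorem [GP, §7.4], it is enough to prove the analogous statement for the $\mathbf C[W]$-module $M_1$ obtained by setting $u=1$.

Let $|w|\in S_n$ be the permutation underlying $w$. The formulas show that, for each $c$, the $a_w$ such that $|w|$ has at least $c$ cycles of length $2$ span a submodule. By complete reducibility we may pass to the associated graded module. There, for $k\ge1$,
$$s_ka_w=\begin{cases}-a_w&\text{if $|w|$ interchanges $k$ and $k+1$},\\ a_{s_kws_k}&\text{otherwise}.\end{cases}$$

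An involution in $W$ is an involution $\rho\in S_n$ with a sign on each cycle. So the graded module is a sum over $\rho$ of tensor products of copies of $\mathbf C^2$, one for each cycle of $\rho$. The generator $s_0$ acts on the factor attached to the cycle containing $1$. Its matrix has eigenvalues $1,-1$ and depends only on the length of that cycle.

Pass to eigenvectors in each factor. We obtain a basis indexed by involutions $\rho\in S_n$ whose cycles are coloured by $\pm1$. The $s_k$ $(k\ge1)$ act on it by the same rule as before. The sign change of $j$ acts by the colour of the cycle containing $j$.

For $0\le p\le n$, consider the subspace on which the first $p$ sign changes act by $1$ and the others by $-1$. As a module for $S_p\times S_{n-p}$, it is the tensor product of the graded involution modules of $S_p$ and $S_{n-p}$ described in [LV1, 6.3]. Each of these contains every irreducible representation of its group exactly once ([IRS]; see also [LV1, 5.3]). The proposition follows by Clifford theory for $W=\{\pm1\}^n\rtimes S_n$.
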